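\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\T}{\mathbb{T}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\dif}{\,\mathrm{d}}

\begin{document}
\title{Diophantine nilflows without mixing time-changes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct a Diophantine Heisenberg nilflow none of whose smooth time-changes is weakly mixing, and we characterize the Diophantine Heisenberg nilflows whose smooth time-changes are all measurably trivial.
We also show that mixing time-changes of Diophantine nilflows need not mix at a polynomial rate, even in dimension three.
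The main tool is iterated differencing of vertical characters.
\end{abstract}
\maketitle

\section{Introduction}
Let $(\phi_t)$ be a uniquely ergodic nilflow on a compact nilmanifold $M$ with Haar measure $\mu$, and write $S_tf=\int_0^tf\circ\phi_r\dif r$.
A positive function $\alpha\in C^\infty(M)$ with $\int\alpha\dif\mu=1$ defines a \emph{smooth time-change} $(h_t)$ by $h_{S_t\alpha(x)}x=\phi_tx$, and this flow preserves $\alpha\mu$.
A function $f$ is a \emph{measurable (smooth) coboundary} if there is a measurable (smooth) $u$ such that
\begin{equation}\label{eq:cob}
S_tf=u-u\circ\phi_t\quad\text{a.e., for every }t\in\R.
\end{equation}
The time-change is \emph{measurably (smoothly) trivial} if $\alpha-1$ is such a coboundary.
It is then isomorphic to the nilflow, and hence not weakly mixing.

Avila, Forni and Ulcigrai \cite{AFU} proved that for every uniquely ergodic three-dimensional Heisenberg nilflow, within a dense class of time-changes, all those that are not smoothly trivial are mixing.
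They asked whether this extends to $2$-step nilmanifolds with more generators \cite[\S2.3, Question (b)]{AFU}.
After work of Ravotti \cite{Rav} on filiform nilflows, Avila, Forni, Ravotti and Ulcigrai \cite[Theorem 1.1]{AFRU} obtained the following dichotomy.
On every nilmanifold of step at least $2$ there is a $C^\infty$-dense class of time-changes whose members, for every uniquely ergodic nilflow, are \emph{measurably} trivial or mixing.
This does not say that the second alternative ever occurs, and the description of the first one is left open in \cite[Problem 2]{AFRU}.

Concerning the speed of mixing, it is conjectured in \cite[\S1 and Question (d)]{AFU} that correlations decay polynomially if the toral factor is Diophantine, and \cite[Problem 3]{AFRU} asks for quantitative estimates under a Diophantine condition in general.
Forni and Kanigowski \cite{FK}, who also expect polynomial decay for non-trivial time-changes, proved it for generic time-changes of three-dimensional Heisenberg nilflows of bounded type, and obtained a slightly weaker rate for almost every frequency.
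We show that, under the standard Diophantine condition, both the existence of mixing time-changes and polynomial decay can fail.

Let $\omega$ be the standard symplectic form on $\R^{2d}$ and let $G=\R^{2d}\times\R$ be the Heisenberg group with the product
\[
(y,z)(y',z')=(y+y',z+z'+\omega(y,y')).
\]
From now on $M=G/\Gamma$ with $\Gamma=\Z^{2d}\times\Z$, and $\phi_tx=(tX,0)x$ for some $X\in\R^{2d}$.
The vector $X$ is \emph{Diophantine} if there are $c,C>0$ such that $|\eta\cdot X|\geq c|\eta|^{-C}$ for all $\eta\in\Z^{2d}\setminus\{0\}$.

\begin{theorem}[Nilflows without mixing time-changes]\label{thm:none}
For every $d\geq2$ there is a Diophantine $X\in\R^{2d}$ such that every smooth time-change of $(\phi_t)$ is measurably trivial.
In particular, none of them is weakly mixing.
On the other hand, the smoothly trivial time-changes lie in a closed affine subspace of infinite codimension.
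\end{theorem}

Thus the answer to Question (b) is negative, whichever dense class is chosen, and the second alternative in \cite{AFRU} can be empty.
By \cite{AFU} the restriction $d\geq2$ is necessary.
The flows with this property can be identified exactly. For $s\geq1$ let
\begin{equation}\label{eq:lambda}
\lambda(s)=\lambda_X(s)=\min_{K\in\Z^{2d}\setminus\{0\},\ q\in\R}\ \max\big\{|q|/s,\ |K-qX|,\ s|\omega(K,X)|\big\}.
\end{equation}

\begin{theorem}[Criterion for triviality]\label{thm:criterion}
Let $d\geq1$ and let $X$ be Diophantine.
Every smooth time-change of $(\phi_t)$ is measurably trivial if and only if there is $\kappa>0$ such that $\lambda(s)\leq s^{-\kappa}$ for all large $s$.
\end{theorem}

Let $\gamma:[0,\infty)\to(0,\infty)$ decrease to zero.
We say that $(h_t)$ \emph{mixes at rate $\gamma$} if the correlation of any two smooth functions with zero $\alpha\mu$-mean is $O(\gamma(t))$ as $t\to\infty$.

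\begin{theorem}[Slow mixing]\label{thm:slow}\leavevmode
\begin{enumerate}
\item For every $d\geq2$ and every $\gamma$ there is a Diophantine $X\in\R^{2d}$ such that a dense set of smooth time-changes is mixing, but no smooth time-change mixes at rate $\gamma$.
\item For $d=1$ there are a Diophantine $X$ and a mixing smooth time-change that does not mix at rate $(1+t)^{-\eta}$ for any $\eta>0$.
\end{enumerate}
\end{theorem}

So the standard Diophantine condition gives no estimate at all in \cite[Problem 3]{AFRU}, and for general smooth time-changes polynomial decay fails already in dimension three.
Our frequencies are special, and the theorems do not exclude positive results under stronger conditions.
Also, the function $\alpha$ in (2) has infinitely many vertical frequencies.
We do not determine the rate for the dense class of \cite{AFU} in dimension three.

Our method shares its use of vertical Fourier series with the proof of the uniform Wiener-Wintner theorem for nilsequences by Eisner and Zorin-Kranich \cite{EZK}, which builds on a construction of Green and Tao \cite{GT}.
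There one expands a function in a vertical Fourier series and uses that a vertical character and its shift differ by an object of lower step.
All losses are charged to Sobolev norms, so that the estimates are uniform in the orbit and can be summed.
We shift only by \emph{approximate periods} of the flow.
The object of lower step is then a single character of the toral factor, and the differencing can be repeated arbitrarily often without the Cauchy-Schwarz inequality.
This shows that ergodic integrals, although they grow like $\sqrt t$ in $L^2$, may do so only on very small sets.

\section{Notation and tools}\label{sec:tools}
We write $e(t)=e^{2\pi it}$, and $\|\cdot\|_\T$ is the distance to the nearest integer.
The vector $X$ is always Diophantine.
Implied constants may depend on $X$, on fixed cutoffs and on the number of derivatives involved.
We identify $Y\in\R^{2d}$ with the vector field on $M$ generating $x\mapsto(tY,0)x$, and $Z$ generates $x\mapsto(0,t)x$.
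Fix $V\in\R^{2d}$ with $2\omega(X,V)=1$. Then
\begin{equation}\label{eq:shear}
\phi_r\big((bV,c)x\big)=(bV,c+rb)\phi_rx,\qquad V(f\circ\phi_r)=(Vf+rZf)\circ\phi_r.
\end{equation}

\begin{definition}[Vertical character]
A smooth function $F$ is a \emph{vertical character} of frequency $m\in\Z$ if $F((0,c)x)=e(mc)F(x)$. We denote the space of these by $H_m$.
\end{definition}
Every smooth $f$ has a vertical Fourier series $f=\sum_mf_m$ with $f_m\in H_m$, and
\begin{equation}\label{eq:fourier}
\|f_m\|_{C^k}\lesssim(1+|m|)^{-j}\|f\|_{C^{k+j}}\qquad(j,k\geq0).
\end{equation}
Fix a smooth $\chi_0:\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$.
Put $\chi=\chi_0(\cdot/2)-\chi_0$ and, for $s\geq1$,
\[
u_sf=\int_0^\infty\chi_0(r/s)f\circ\phi_r\dif r,\qquad
D_sf=u_{2s}f-u_sf=\int\chi(r/s)f\circ\phi_r\dif r.
\]
We write $D_s^\zeta$ if $\chi$ is replaced by another smooth function $\zeta$ supported in $[1,4]$. Note that
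\begin{equation}\label{eq:DS}
D^\zeta_sf=-\frac1s\int_s^{4s}\zeta'(r/s)S_rf\dif r.
\end{equation}

\begin{lemma}[Growth in the mean square]\label{lem:L2}
There is $k_0$ such that every smooth $f$ with zero mean satisfies
\[
\|S_sf\|_2+\|D_s^\zeta f\|_2\lesssim\sqrt s\,\|f\|_{C^{k_0}},\qquad\|D_sf_0\|_\infty\lesssim s^{-1}\|f\|_{C^{k_0}}.
\]
Moreover $\sigma(f)^2=\sum_{m\neq0}\int_\R\langle f_m\circ\phi_t,f_m\rangle\dif t$ defines a continuous seminorm $\sigma$ on $C^\infty(M)$, and as $s\to\infty$
\[
\|S_sf\|_2^2=(\sigma(f)^2+o(1))s,\qquad\|D_sf\|_2^2=(\sigma(f)^2\|\chi\|_2^2+o(1))s.
\]
\end{lemma}
\begin{proof}
By Fourier series on the torus and the Diophantine condition, $f_0=X^2v$ with $\|v\|_{C^1}\lesssim\|f\|_{C^{k_0}}$.
Hence $S_sf_0$ is bounded and $D_sf_0=O(1/s)$.
For $F\in H_m$, \eqref{eq:shear} gives $(V-2\pi imt)(F\circ\phi_t)=(VF)\circ\phi_t$.
Integrating by parts twice we get $|\langle F\circ\phi_t,F\rangle|\lesssim(1+|mt|)^{-2}\|F\|_{C^2}^2$.
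By \eqref{eq:fourier} the correlation function of $f-f_0$ is therefore integrable.
The claims follow by expanding the squares and using \eqref{eq:DS}.
\end{proof}
In particular $\sigma$ vanishes on smooth coboundaries.
Integration by parts also shows that the $u_sf$ are approximate solutions of \eqref{eq:cob}: for $f$ with zero mean,
\begin{equation}\label{eq:approx}
\|Xu_sf+f\|_2=s^{-1}\|D_s^{\chi_0'}f\|_2\lesssim s^{-1/2}\|f\|_{C^{k_0}}.
\end{equation}

\begin{lemma}[Random theta functions]\label{lem:theta}
For every $m\geq1$ there is a centered complex Gaussian random function $f\in H_m$ such that $\E\|f\|_{C^k}\lesssim m^{k+d+1}$ and, for $x=(y,z)\Gamma$,
\begin{equation}\label{eq:cov}
\E f(\phi_rx)\overline{f(\phi_{r'}x)}=\sum_{K\in\Z^{2d}}e\big(-m\,\omega(K,2y+(r+r')X)\big)\,e^{-\pi m|K+(r-r')X|^2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\Phi(y,z)=e(mz)e^{-\pi m|y|^2}$. For $g=(y,z)$ and $g'=(y',z')$ we have
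\[
\Phi(gg'^{-1})=\Phi(g)\overline{\Phi(g')}\exp\big(2\pi m(y\cdot y'-i\omega(y,y'))\big).
\]
Since $y\cdot y'-i\omega(y,y')$ is a Hermitian inner product, $\Phi$ is positive definite.
So is its periodization $\sum_K\Phi(g(K,0)g'^{-1})$, which is a smooth kernel on $M\times M$.
Let $f$ be the circularly symmetric Gaussian field with this covariance.
Each derivative of the kernel costs a factor $O(m)$, so $\E\|f\|_{W^{k,2}}^2\lesssim m^{2k}$ and the Sobolev embedding theorem applies.
Formula \eqref{eq:cov} follows from the group law.
\end{proof}
Integration in $x$ leaves only $K=0$ in \eqref{eq:cov}, that is,
\begin{equation}\label{eq:cov0}
\E\langle f\circ\phi_t,f\rangle=e^{-\pi mt^2|X|^2}.
\end{equation}
Thus every $H_m$ with $m\geq1$ contains a function with $\sigma>0$.
It follows that the real functions with $\sigma=0$ form a closed subspace of infinite codimension.

\section{Vertical characters}\label{sec:vertical}
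Let $K\in\Z^{2d}\setminus\{0\}$ and $q\in\R$. For $x=(y,z)\Gamma$ put
\[
E=K-qX,\qquad\nu=2\omega(K,X),\qquad\beta(x)=2\omega(K,y)\bmod1.
\]
Then $\beta$ is a non-trivial character of the toral factor, and $\beta(\phi_rx)=\beta(x)+r\nu$.
Since $(K,0)\in\Gamma$ we have $(K,0)x=(0,\beta(x))x$.
Together with $(qX,0)=(-E,q\nu/2)(K,0)$, applied to $(nK,nq)$, this gives
\begin{equation}\label{eq:period}
\phi_{nq}x=\big(-nE,\ n\beta(x)+n^2q\nu/2\big)x\qquad(n\in\Z).
\end{equation}
If $E$ and $\nu$ are small, then shifting $F\in H_m$ by $q$ essentially multiplies it by the toral character $e(m\beta)$.
This is the step reduction that we will iterate in Section~\ref{sec:main}.

If there are no such approximate periods, then ergodic integrals cannot concentrate.
The following argument is due to Flaminio and Forni \cite{FF}, see also Cosentino, Flaminio \cite{CF}. We include it for completeness.

\begin{lemma}[Sobolev embedding]\label{lem:sobolev}
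Let $\lambda_0\in(0,1)$. If $\lambda(s)\geq\lambda_0$ and $f$ has zero mean, then
$\|D_sf\|_\infty\lesssim_{\lambda_0}\sqrt s\,\|f\|_{C^{k_0+d+1}}$.
\end{lemma}
\begin{proof}
Let $Y_3,\dots,Y_{2d}$ be a basis of the $\omega$-orthogonal complement of $X,V$.
Let $a_s$ be the symplectic map that sends $X$ to $sX$ and $V$ to $V/s$ and fixes the $Y_i$.
Then $(y,z)\mapsto(a_sy,z)$ is a measure preserving automorphism of $G$.
If $a_sy\in\Z^{2d}\setminus\{0\}$, then $\lambda(s)\lesssim|y|$ by \eqref{eq:lambda}.
Hence, for every $x$, the chart $(y,z)\mapsto(a_sy,z)x$ is injective on a ball whose radius depends only on $\lambda_0$.
In this chart the fields $sX,V/s,Y_i,Z$ become a fixed frame.
The fields $Y_i$ and $Z$ commute with $D_s^\zeta$, while by \eqref{eq:shear}
\[
sXD_s^\zeta f=-D_s^{\zeta'}f,\qquad s^{-1}VD_s^\zeta f=s^{-1}D_s^\zeta Vf+D_s^{t\zeta(t)}Zf.
\]
By Lemma~\ref{lem:L2} all derivatives of $D_sf$ of order at most $d+1$ in this frame have $L^2$ norm $\lesssim\sqrt s\,\|f\|_{C^{k_0+d+1}}$.
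Now apply the Sobolev embedding theorem in the ball.
\end{proof}

\begin{corollary}[Non-triviality]\label{cor:nontrivial}
If $\limsup_{s\to\infty}\lambda(s)>0$, then no smooth $f$ with zero mean and $\sigma(f)>0$ is a measurable coboundary.
\end{corollary}
\begin{proof}
If \eqref{eq:cob} holds, then $(S_rf)_r$ is bounded in probability.
Since $\|S_rf\|_2\lesssim\sqrt r$, we get $\|S_rf\|_1=o(\sqrt r)$, and $\|D_sf\|_1=o(\sqrt s)$ by \eqref{eq:DS}.
By Lemma~\ref{lem:sobolev} we then have $\|D_sf\|_2^2\leq\|D_sf\|_1\|D_sf\|_\infty=o(s)$ along a sequence of scales, so $\sigma(f)=0$.
\end{proof}

\section{The main estimate}\label{sec:main}
The next bound is uniform in the orbit and polynomial in the vertical frequency.

\begin{theorem}[Approximate periods control ergodic integrals]\label{thm:main}
Let $K,q,\beta$ be as in Section~\ref{sec:vertical}, and let $s\geq1$ and $\ell\leq1$ satisfy
\[
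\max\{|q|/s,\ |K-qX|,\ s|\omega(K,X)|\}\leq\ell.
\]
Let $\zeta$ be smooth and supported in $[-Cs,Cs]$, with $|\zeta^{(j)}|\leq C_js^{-j}$ for all $j$.
Then for all $m\neq0$, $F\in H_m$, $x\in M$ and $k\geq1$ we have
\[
\Big|\int\zeta(r)F(\phi_rx)\dif r\Big|\lesssim s\Big(\frac{|m|\ell}{\|m\beta(x)\|_\T}\Big)^k\|F\|_{C^k},
\]
where the implied constant depends only on $k$, $C$ and the $C_j$.
\end{theorem}
\begin{proof}
Denote the integral by $I$, and for real $n$ define
\[
\Psi(n)=\int\zeta(r+nq)\,e\big(m\nu(nr+n^2q/2)\big)F\big((-nE,0)\phi_rx\big)\dif r.
\]
For $n\in\Z$ we substitute $r+nq$ for $r$ in $I$ and apply \eqref{eq:period} at the point $\phi_rx$.
This gives $\Psi(n)=e(-nm\beta(x))I$. Taking the $k$-th finite difference we obtain
\[
|e(-m\beta(x))-1|^k\,|I|\leq\sup_{0\leq n\leq k}|\Psi^{(k)}(n)|.
\]
A derivative in $n$ gains a factor $|q|/s\leq\ell$ if it falls on $\zeta$, and a factor $|E|\leq\ell$ if it falls on $F$.
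On the support of the integrand the phase has first derivative $m\nu(r+nq)=O(|m|\ell)$ and second derivative $m\nu q=O(|m|\ell^2)$.
Hence $|\Psi^{(k)}|\lesssim s(|m|\ell)^k\|F\|_{C^k}$.
\end{proof}

\begin{corollary}[Negligible scales]\label{cor:dead}
Let $\kappa>0$ and let $f$ be smooth with zero mean.
If $\lambda(s)\leq s^{-\kappa}$, then $|D_sf|\lesssim_{f,\kappa}s^{-1}$ outside a set of measure $O(s^{-\kappa/2})$.
\end{corollary}
\begin{proof}
Let $K,q$ attain the minimum in \eqref{eq:lambda}.
Each $m\beta$ with $m\neq0$ is uniformly distributed modulo one.
So outside a set of measure $O(s^{-\kappa/2})$ we have $\|m\beta\|_\T\geq s^{-\kappa/2}m^{-2}$ for all $m\neq0$.
There Theorem~\ref{thm:main} with $k=\lceil4/\kappa\rceil$ gives $|D_sf_m|\lesssim s^{-1}|m|^{3k}\|f_m\|_{C^k}$.
This is summable in $m$ by \eqref{eq:fourier}, and $f_0$ is covered by Lemma~\ref{lem:L2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
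Assume first that $\lambda(s)\leq s^{-\kappa}$ for all large $s$, and let $f=\alpha-1$.
By Corollary~\ref{cor:dead} and the Borel-Cantelli lemma the series $\sum_jD_{2^j}f$ converges a.e.
Thus $u_{2^j}f$ converges a.e.\ to a measurable function $u$.
By \eqref{eq:approx},
\[
\|u_sf-(u_sf)\circ\phi_t-S_tf\|_2\lesssim_f|t|s^{-1/2},
\]
so $u$ solves \eqref{eq:cob}.

Assume now that all smooth time-changes are measurably trivial.
By linearity every complex smooth $f$ with zero mean is a measurable coboundary, so $(S_rf)_r$ is bounded in probability.
By the Banach-Steinhaus theorem the operators $S_r$ are equicontinuous from the Fr\'echet space of such $f$ to $L^0(\mu)$.
That is, for every $\epsilon>0$ there are $k$ and $C$ with $\mu\{|S_rf|>C\|f\|_{C^k}\}\leq\epsilon$ for all $r$ and $f$.
By the Cauchy-Schwarz inequality and \eqref{eq:DS},
\begin{equation}\label{eq:BS}
\|D_tf\|_1\lesssim C\|f\|_{C^k}+\frac{\sqrt\epsilon}{t}\int_t^{4t}\|S_rf\|_2\dif r,
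\end{equation}
where the implied constant is independent of $\epsilon$.

Suppose that for every small $\eta>0$ there are arbitrarily large $s$ with $\lambda(s)>s^{-\eta}$.
For such an $s$ put $t=s^{1-2\eta}$ and $m=\lceil s^{4\eta}\rceil$, and let $f\in H_m$ be given by Lemma~\ref{lem:theta}.
The variance of $D_tf(x)$ is the integral of \eqref{eq:cov} against $\chi(r/t)\chi(r'/t)$.
The term $K=0$ contributes $\asymp tm^{-1/2}$.

Let $K\neq0$ and fix $q=r'-r$. Since $|q|\leq3t<s^{1-\eta}$, there are two cases.
If $|K-qX|>s^{-\eta}$, then the Gaussian factor is at most $e^{-s^{2\eta}}e^{-|K-qX|^2}$.
Otherwise $|\omega(K,X)|>s^{-1-\eta}$, so that $mt|\omega(K,X)|\geq s^\eta$, and repeated integration by parts shows that the integral in $r$ is $O_\eta(s^{-2})e^{-|K-qX|^2}$.
Summing over $K$ and integrating over $q$, we see that the terms $K\neq0$ contribute $o(1)$ uniformly in $x$.

Since $D_tf(x)$ is Gaussian, it follows that $\E\|D_tf\|_1\gtrsim t^{1/2}m^{-1/4}$ for large $s$.
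On the other hand $\E\|S_rf\|_2^2\lesssim rm^{-1/2}$ by \eqref{eq:cov0}.
Taking expectations in \eqref{eq:BS} we get
\[
t^{1/2}m^{-1/4}\lesssim O_\epsilon(m^{k+d+1})+\sqrt\epsilon\,t^{1/2}m^{-1/4}.
\]
Choosing first $\epsilon$ small, then $\eta$ small and then $s$ large gives a contradiction.
\end{proof}

\section{Counterexamples in higher dimension}\label{sec:higher}
Let $d\geq2$. The following construction is a symplectic variant of Khintchine's construction of singular vectors \cite{Kh}.
We define $K_n\in\Z^{2d}$ and integers $q_n$, starting from a large $q_0$ and $K_0=q_0e_1$.
The points $X^{(n)}=K_n/q_n$ will satisfy
\begin{equation}\label{eq:steps}
q_n^3\leq q_{n+1}\leq q_n^{12d},\qquad|X^{(n+1)}-X^{(n)}|\lesssim q_n^{-2}.
\end{equation}
So they stay within $1/4$ of $e_1$ and converge to a vector $X$ with $|X-X^{(n)}|\lesssim q_n^{-2}$.
There are two kinds of steps.

In a \emph{regular step} we put $q_{n+1}=q_n^3$ and $K_{n+1}=q_n^2K_n+Y_n$.
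Here $Y_n$ is one of the integer vectors $\omega(K_n,e_i)e_j-\omega(K_n,e_j)e_i$.
These have length at most $2|K_n|$ and span the $\omega$-orthogonal hyperplane $K_n^\perp$.
Thus \eqref{eq:steps} holds and $\omega(K_n,K_{n+1})=0$.

Regular steps are made in \emph{blocks} of $4d$, and we arrange that the vectors of each block span $\R^{2d}$.
To this end let $L\ni K_n$ be the span of the vectors obtained so far in the block, and assume $L\neq\R^{2d}$.
If $K_n^\perp\not\subset L$, we choose $Y_n\notin L$, which enlarges $L$.
Otherwise $L=K_n^\perp$, and since $d\geq2$ we can choose $Y_n$ not parallel to $K_n$.
Then $K_{n+1}^\perp\not\subset L$, so the next step enlarges $L$.

For the second kind of step we need a counting lemma.

\begin{lemma}[Scales without approximate periods]\label{lem:count}
There is $\lambda_0>0$ such that every ball of small radius $r$ centered within $1/4$ of $e_1$ contains a point $X^*$ with $\lambda_{X^*}(r^{-2d})\geq2\lambda_0$.
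\end{lemma}
\begin{proof}
Put $s=r^{-2d}$, and suppose that $K$ witnesses $\lambda_{X'}(s)<2\lambda_0<1/2$ for some $X'$ in the ball.
Let $|K|\asymp k$ with $k$ dyadic, so that $1\leq k\lesssim\lambda_0s$.
Then $X'$ is within $O(1/k)$ of the line $\R K$ and within $O(1/(sk))$ of the hyperplane $K^\perp\supset\R K$.
This confines $X'$ to a set of volume $O(rk^{1-2d}/s)$.
There are $O(k(rk+1)^{2d-1})$ possible $K$ of this size.
The total volume is therefore
\[
\lesssim\frac rs\sum_kk(r+1/k)^{2d-1}\lesssim(\lambda_0+r)r^{2d},
\]
which is less than the volume of the ball if $\lambda_0$ and $r$ are small.
\end{proof}

In a \emph{free step} we apply Lemma~\ref{lem:count} to the ball of radius $q_n^{-2}$ about $X^{(n)}$.
We put $q_{n+1}=q_n^{12d}$ and let $K_{n+1}$ be an integer vector nearest to $q_{n+1}X^*$.
Again \eqref{eq:steps} holds.
Between two consecutive blocks we allow at most one free step.

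\begin{lemma}[Properties of the limit]\label{lem:limit}
The vector $X$ is Diophantine, and the following holds for large $n$.
\begin{enumerate}
\item If step $n$ is regular, then $\lambda(s)\leq s^{-1/13}$ for $q_n^{4/3}\leq s\leq q_{n+1}^{4/3}$.
\item If step $n$ is free, then $\lambda(q_n^{4d})\geq\lambda_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $|K_n-q_nX|\leq C/q_n$ for all $n$.
Given $\eta\in\Z^{2d}\setminus\{0\}$, let $n$ be minimal with $q_n\geq2C|\eta|$.
The next $8d+1$ steps contain a whole block, so $|\eta\cdot K_i|\geq1$ for some $n\leq i\leq n+8d+1$.
Then $|\eta\cdot X|\geq1/(2q_i)$, and $q_i$ is polynomially bounded in $|\eta|$ by \eqref{eq:steps}.

In case (1) we have $\omega(K_n,X^{(n+1)})=0$, and hence $|\omega(K_n,X)|\lesssim q_nq_{n+1}^{-2}=q_n^{-5}$.
For $q_n^{4/3}\leq s\leq q_n^4$ the pair $K_n,q_n$ shows that $\lambda(s)\lesssim q_n^{-1/3}\leq s^{-1/12}$.

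In case (2) let $s=q_n^{4d}$, so that $|X-X^*|\lesssim s^{-3}$.
A pair $K,q$ witnessing $\lambda_X(s)<\lambda_0$ has $|K|,|q|\lesssim s$.
It would therefore witness $\lambda_{X^*}(s)<\lambda_0+O(1/s)$, contrary to the choice of $X^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:none}]
Use only regular steps.
By Lemma~\ref{lem:limit} and Theorem~\ref{thm:criterion} all smooth time-changes are measurably trivial.
If $u$ solves \eqref{eq:cob} for $f=\alpha-1$, then $e(y_1-X_1u)$ is an eigenfunction of $(h_t)$ with eigenvalue $X_1\neq0$, where $y_1$ and $X_1$ denote first coordinates.
The last assertion was shown at the end of Section~\ref{sec:tools}.
\end{proof}

To rule out a rate of mixing we use approximate versions of this eigenfunction.
The next lemma holds for all $d\geq1$. We write $\bar\gamma(T)=T^{-1}\int_0^T\gamma$.

\begin{lemma}[Obstruction to fast mixing]\label{lem:obstruction}
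Suppose that the time-change given by $\alpha=1+f$ mixes at rate $\gamma$.
Then there is $C$ such that for all $s,s',T\geq1$ and all large integers $R$
\[
\mu\{|u_sf-u_{s'}f|\leq R^{-2}\}\lesssim_{\alpha,\gamma}R^{-1}+RTs^{-1/2}+(Rs')^C\bar\gamma(T)^{1/2}.
\]
\end{lemma}
\begin{proof}
We work in $L^2(\alpha\mu)$.
By the uniform boundedness principle there is $k$ such that the correlations of $g_1,g_2$ are $\lesssim\gamma(t)\|g_1\|_{C^k}\|g_2\|_{C^k}$.
For $0<|j|<R$ put
\[
g=e(j(y_1-X_1u_{s'}f)),\qquad\psi=e(j(y_1-X_1u_sf)).
\]
By \eqref{eq:shear} we have $\|g\|_{C^k}\lesssim(Rs')^{2k}$.
Hence $\tilde g=T^{-1}\int_0^Te(-jX_1t)g\circ h_t\dif t$ satisfies $\|\tilde g\|\lesssim(Rs')^{2k}\bar\gamma(T)^{1/2}$; the mean of $g$ contributes only $O(1/T)$.
The generator of $(h_t)$ is $X/\alpha$, so \eqref{eq:approx} gives $\|\psi\circ h_t-e(jX_1t)\psi\|\lesssim R|t|s^{-1/2}$.
Therefore $\langle g,\psi\rangle=\langle\tilde g,\psi\rangle+O(RTs^{-1/2})$, and so
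\[
\Big|\int e\big(jX_1(u_sf-u_{s'}f)\big)\alpha\dif\mu\Big|\lesssim RTs^{-1/2}+(Rs')^{2k}\bar\gamma(T)^{1/2}.
\]
The Fej\'er kernel $\sum_{|j|<R}(1-|j|/R)e(jX_1w)$ is non-negative, and it is at least $R/2$ for $|w|\leq R^{-2}$.
Integrating it at $w=u_sf-u_{s'}f$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}(1)]
We make infinitely many free steps, separated by long runs of blocks.
If a run starts at the index $n$, choose powers of two $s'\geq q_n^{4/3}$ and $s\geq s'^4$ with $\bar\gamma(s^{1/4})\leq e^{-s'}$.
Continue the run until it reaches an index $i$ with $q_i^{4/3}\geq s$.

By Lemma~\ref{lem:limit}(2) and Corollary~\ref{cor:nontrivial}, all time-changes in the open and dense set $\{\sigma(\alpha)>0\}$ are measurably non-trivial.
By the dichotomy of \cite{AFRU} quoted in the introduction, a dense set of them is mixing.

Let now $\alpha=1+f$ be arbitrary.
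By Lemma~\ref{lem:limit}(1) and Corollary~\ref{cor:dead}, for each late run we have $|u_sf-u_{s'}f|\lesssim_f1/s'$ outside a set of measure $O(s'^{-1/26})$.
Take $R=\lfloor s'^{1/3}\rfloor$ and $T=s^{1/4}$.
Along the runs, the left-hand side in Lemma~\ref{lem:obstruction} tends to $1$ and the right-hand side tends to $0$.
So $(h_t)$ does not mix at rate $\gamma$.
\end{proof}

\section{A counterexample in dimension three}\label{sec:three}
From now on $d=1$, $X=(1,\theta)$, $V=(0,1/2)$ and $o=\Gamma\in M$.
Let $p_n/q_n$ be the convergents of $\theta$.
For the pair $K=(q_n,p_n)$, $q=q_n$ the quantities of Section~\ref{sec:vertical} are
\[
\nu_n=2(q_n\theta-p_n),\qquad E_n=-\nu_nV,\qquad\beta_n(\phi_r(bV,c)o)=r\nu_n+q_nb.
\]
We have $1/q_{n+1}<|\nu_n|<2/q_{n+1}$, and $\|q\theta\|_\T>1/(2q_n)$ for integers $0<|q|<q_n$.
In particular $\lambda(q_n)\geq1/4$, so the scales $q_n$ are not negligible.
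Instead we will make their contribution vanish to infinite order on suitable boxes.

Choose $\theta$ with $q_n^6\leq q_{n+1}\leq q_n^7$ for all large $n$. Then $X$ is Diophantine.
The automorphism $\delta(y,z)=(2y,4z)$ induces a map of $M$ with $\delta\phi_r=\phi_{2r}\delta$.
Fix $F\in H_1$ with $\sigma(F)>0$, and define
\[
\sum_{i\geq0}c_iw^i=\prod_{l\geq-2}(1-2^{-l}w),\qquad\tilde f=\sum_{i\geq0}c_i\,F\circ\delta^i.
\]
The product is entire, so the $c_i$ decay faster than any exponential, and $\tilde f$ is smooth. Moreover
\begin{equation}\label{eq:moments}
\sum_{i\geq0}c_i2^{il}=0\quad\text{for all integers }l\geq-2.
\end{equation}
Let $f=\operatorname{Re}\tilde f$ and $\alpha=1+f$, where $F$ is scaled so that $|f|<1$.
Since $F\circ\delta^i\in H_{4^i}$ and $c_0=1$, we have $\sigma(\alpha)>0$.

Put $s_n=q_n^2$ and $U_n=u_{s_n}-u_{s_{n-1}}$.
For small $\rho>0$ call $(b,c)$ \emph{$n$-admissible} if $\rho/2\leq|q_nb|\leq5\rho$ and $|c|\leq\rho^{1/2}$.
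The corresponding \emph{$n$-segment} is
\[
\{\phi_a(bV,c)o:\ \rho q_n\leq a\leq2\rho q_n\},
\]
and $\mathcal B_n$ denotes the union of all $n$-segments.

\begin{lemma}[Flatness]\label{lem:flat}
Let $\kappa>0$. If $n$ is large and $q_{n-1}^{-1/100}\leq\rho\leq q_n^{-\kappa}$, then $|U_nf|\leq q_n^{-1/2}$ on $\mathcal B_n$.
\end{lemma}
\begin{proof}
We call a quantity \emph{negligible} if it is $O_\kappa(q_n^{-10})$.
Let $x=\phi_a(bV,c)o\in\mathcal B_n$ and $\xi=q_nb$, and write $j=2^i$.
Put
\begin{gather*}
I(\zeta,b')=\int\zeta(r)F(\phi_r(b'V,0)o)\dif r,\\
\zeta_j^+(r)=\chi_0\Big(\frac{r/j-a}{s_n}\Big),\qquad\zeta_j^-(r)=\chi_0\Big(\frac{r/j-a}{s_{n-1}}\Big),\qquad\zeta_j=\zeta_j^+-\zeta_j^-.
\end{gather*}
A change of variables gives
\[
U_n\tilde f(x)=\sum_ic_i\,j^{-1}e(j^2c)\,I(\zeta_j,jb).
\]
The terms with $j>\rho^{-1/8}$ are negligible in total, by the decay of the $c_i$.

Let $j\leq\rho^{-1/8}$ and $x'=(jbV,0)o$.
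By \eqref{eq:period},
\[
F(\phi_{r+q_n}x')=e(j\xi)F(\phi_rx')+O((|r|+q_n)|\nu_n|).
\]
Write $\Delta\zeta=\zeta-\zeta(\cdot-q_n)$. Since $\zeta_j$ is supported in $[0,3js_n]$, we obtain
\begin{equation}\label{eq:diff}
(1-e(j\xi))I(\zeta_j,jb)=I(\Delta\zeta_j^+,jb)-I(\Delta\zeta_j^-,jb)+O(j^2q_n^{-2}).
\end{equation}
We have $\|\beta_n(x')\|_\T=|j\xi|\geq\rho/2$.
So the first term on the right is negligible by Theorem~\ref{thm:main}, applied at the scale $js_n$ with $\ell\lesssim1/q_n$.

In the second term we may replace $\zeta_j^-$ by $\zeta_1^-$, at a negligible cost.
Indeed, $\zeta_j^--\zeta_1^-$ is supported in $[a,2ja]$, where $\rho\leq|r\nu_{n-1}|\leq8j\rho$.
Also $q_{n-1}jb=o(\rho)$ and $q_n\nu_{n-1}\equiv q_{n-1}\nu_n=o(\rho)$ modulo one.
Hence $\|\beta_{n-1}(\phi_rx')\|_\T\geq\rho/2$ on the support of $\Delta(\zeta_j^--\zeta_1^-)$.
Split this cutoff smoothly into $O(q_n)$ pieces of length $s_{n-1}$, and apply Theorem~\ref{thm:main} to each piece with $\beta_{n-1}$, $\ell\lesssim1/q_{n-1}$ and $k$ large.

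Put $J(\xi')=-I(\Delta\zeta_1^-,\xi'/q_n)$. This function does not depend on $j$.
Since $\Delta\zeta_1^-$ is supported in $[0,2q_n]$, \eqref{eq:shear} shows that $|J^{(k)}|\lesssim q_n$ for every $k$.
Thus
\[
H(\xi',c')=\frac{\xi'e(c')J(\xi')}{1-e(\xi')}
\]
is smooth for $|\xi'|\leq1/2$, and each of its derivatives is $O(q_n)$.
By \eqref{eq:diff},
\[
U_n\tilde f(x)=\frac1\xi\sum_{j\leq\rho^{-1/8}}c_i\,j^{-2}H(j\xi,j^2c)+O(q_n^{-1}).
\]
Both arguments of $H$ are $O(\rho^{1/4})$.
Up to a negligible error we may therefore replace $H$ by a Taylor polynomial whose degree depends only on $\kappa$, and then extend the sum to all $i\geq0$.
Now each monomial contributes zero by \eqref{eq:moments}.
\end{proof}

\begin{lemma}[Nested boxes]\label{lem:boxes}
Fix $l\geq1$. If $N$ is large, $\rho$ is small and $\rho\geq q_{N-l}^{-1}$, then
$\mu(\mathcal B_{N-l}\cap\dots\cap\mathcal B_N)\gtrsim_l\rho^{(5+3l)/2}$.
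\end{lemma}
\begin{proof}
The parametrization of $\mathcal B_N$ by $(a,b,c)$ has constant Jacobian.
It is injective, since $\|q\theta\|_\T>1/(2q_N)$ for $0<|q|<q_N$.
Thus $\mu(\mathcal B_N)\asymp\rho^{5/2}$.
It remains to show, for $N-l\leq n<N$, that a proportion $\gtrsim\rho^{3/2}$ of every $(n+1)$-segment is covered by disjoint $n$-segments contained in it.

Let $(b,c)$ be $(n+1)$-admissible.
By \eqref{eq:period} we have $\phi_{kq_n}(bV,c)o=(b_kV,z_k)o$, where
\[
b_k=b+k\nu_n,\qquad z_{k+1}-z_k=q_n(b_k+b_{k+1})/2.
\]
Consider the $k$ with $[kq_n,(k+1)q_n]\subset[\rho q_{n+1},2\rho q_{n+1}]$.
Their number is $\asymp\rho q_{n+1}/q_n$, which is much larger than $1/\rho$.
For these $k$ the numbers $q_nb_k$ have constant sign and modulus between $\rho/2$ and $5\rho$.
So $z_k$ is monotone with steps $\asymp\rho$, and $\|z_k\|_\T\leq\rho^{1/2}$ for a proportion $\gtrsim\rho^{1/2}$ of the $k$.
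Each such $k$ gives an $n$-segment of length $\rho q_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}(2)]
The time-change given by $\alpha$ is mixing by Theorem~\ref{thm:mixing} below.
Suppose that it mixes at rate $(1+t)^{-\eta}$ with $0<\eta<1$.
Let $l$ be large in terms of $\eta$ and of the constant $C$ in Lemma~\ref{lem:obstruction}.
For large $N$ put $R=q_{N-l-1}$ and $\rho=R^{-1/(100(l+1))}$.
Lemma~\ref{lem:flat} applies to all $N-l\leq n\leq N$, with $\kappa$ depending only on $l$.
Hence $|u_{s_N}f-u_{s_{N-l-1}}f|\leq2R^{-3}$ on $\mathcal B_{N-l}\cap\dots\cap\mathcal B_N$.
By Lemma~\ref{lem:boxes}, and by Lemma~\ref{lem:obstruction} with $T=q_N^{1/2}$,
\[
R^{-1/40}\lesssim_lR^{-1}+Rq_N^{-1/2}+R^{3C}q_N^{-\eta/4}.
\]
Since $q_N\geq R^{6^{l+1}}$, the right-hand side is $O(1/R)$. This is a contradiction for large $N$.
\end{proof}

\section{Mixing in dimension three}\label{sec:mixing}
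Our example does not belong to the dense class of \cite{AFU}, so we have to verify that it is mixing.
We use shearing, as in Marcus \cite{Mar}, in the form of an integration by parts, cf.\ Forni, Ulcigrai \cite{FU}.

\begin{theorem}[Mixing]\label{thm:mixing}
Let $X=(1,\theta)$ be Diophantine. If $\sigma(\alpha)>0$, then $(h_t)$ is mixing.
\end{theorem}

In this section implied constants may depend on $\alpha$ and on the test functions.
The function $Z\alpha$ has zero mean and $\sigma(Z\alpha)>0$.
The size of the shear will be
\[
v_T=\int_0^T(1-r/T)(Z\alpha)\circ\phi_r\dif r.
\]

\begin{lemma}[Polynomial shear]\label{lem:smallball}
For every $\epsilon>0$ there is $c>0$ such that $\mu\{|v_T|\leq T^c\}\leq\epsilon$ for all large $T$.
\end{lemma}
\begin{proof}
Write $f=Z\alpha$ and $\Omega=\{|v_T|\leq T^c\}$.
Since $Xv_T=-f+S_Tf/T$, Lemma~\ref{lem:L2} gives
\begin{equation}\label{eq:vT}
\|S_rf-v_T+v_T\circ\phi_r\|_2\lesssim1\qquad(|r|\leq\sqrt T).
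\end{equation}
Fix a large $J$ and put $b_1=T^{2c}$.
Given $b_j$, let $t_j$ be the least denominator $q_n\geq b_j^2$, and put $w_j=t_j^{2k_0+4}$ and $b_{j+1}=w_j^2$.
Since $X$ is Diophantine, $b_{J+1}\leq\sqrt T$ if $c$ is small in terms of $J$.

Let $A_j=S_{b_j}1_\Omega/b_j$.
The $b_j$ are lacunary, so $\sum_j\|A_{j+1}-A_j\|_2^2\lesssim1$ by the spectral theorem.
Choose $j\leq J$ with $\|A_{j+1}-A_j\|_2\lesssim J^{-1/2}$, and write $b,t,w$ for $b_j,t_j,w_j$.
We estimate $\int A_{j+1}^2|D_tf|^2\dif\mu$ in two ways.

Let $0\leq r\leq4t$.
The product $A_j\cdot(A_j\circ\phi_r)$ is the average of $(1_\Omega\circ\phi_a)(1_\Omega\circ\phi_{r+a'})$ over $a,a'\in[0,b]$.
We have
\[
S_rf=S_af+(S_{r+a'}f-S_af)-(S_{a'}f)\circ\phi_r,
\]
and by \eqref{eq:vT} the middle term is $v_T\circ\phi_a-v_T\circ\phi_{r+a'}$ up to a bounded error in $L^2$.
Hence $\int A_j(A_j\circ\phi_r)|S_rf|\dif\mu\lesssim\sqrt b=o(\sqrt t)$ as $T\to\infty$.
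Moreover $\|A_{j+1}^2-A_j(A_j\circ\phi_r)\|_2\lesssim J^{-1/2}+t/b_{j+1}$, and therefore
\[
\int A_{j+1}^2|S_rf|\dif\mu\lesssim(J^{-1/2}+o(1))\sqrt t.
\]
By \eqref{eq:DS} the same holds for $D_tf$.
Since $\lambda(t)\geq1/4$, Lemma~\ref{lem:sobolev} yields
\[
\int A_{j+1}^2|D_tf|^2\dif\mu\lesssim(J^{-1/2}+o(1))\,t.
\]

On the other hand, $\Psi=|D_tf|^2$ satisfies $\|\Psi\|_{C^{k_0}}\lesssim t^{k_0+2}$.
By Lemma~\ref{lem:L2} we get $\|S_w\Psi/w-\int\Psi\|_2\lesssim1$ and $\int\Psi\gtrsim t$.
Along an orbit segment of length $w$ the function $A_{j+1}$ varies by $O(1/w)$. Thus
\[
\int A_{j+1}^2\Psi\dif\mu=\int A_{j+1}^2\,\frac{S_w\Psi}{w}\dif\mu+O(1)\geq\mu(\Omega)^2\int\Psi\dif\mu-O(1).
\]
It follows that $\mu(\Omega)^2\lesssim J^{-1/2}+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
By ergodicity the functions $g'=Xg/\alpha$ with $g$ smooth are dense among the functions of zero mean in $L^2(\alpha\mu)$.
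So it suffices to show that $\int(g'\circ h_T)\,g''\dif\mu\to0$ for all smooth $g,g''$.

Let $W_r=(1-r/T)Z-V/T$. By \eqref{eq:shear} we have $W_0(g\circ\phi_r)=(W_rg)\circ\phi_r$.
Write $h_Tx=\phi_{\tau(x)}x$, so that $S_{\tau(x)}\alpha(x)=T$.
Differentiating both identities along $W_0$ we find
\[
W_0(g\circ h_T)=(W_\tau g)\circ h_T-(g'\circ h_T)\int_0^\tau(W_r\alpha)\circ\phi_r\dif r.
\]
The first term on the right is bounded, and the integral equals $v_T+O(1+|\tau-T|^2/T)$.
Since $|\tau-T|\lesssim|S_T\alpha-T|$, Lemma~\ref{lem:L2} gives
\[
\|v_T\,(g'\circ h_T)+W_0(g\circ h_T)\|_1\lesssim1.
\]
Let $\epsilon,c$ be as in Lemma~\ref{lem:smallball}, and put $v=v_T$ and $L=T^{c/2}$.
Multiplying by $g''v/(L^2+v^2)$ and integrating by parts we obtain
\begin{equation}\label{eq:ibp}
\Big|\int(g'\circ h_T)\,g''\dif\mu\Big|\lesssim\frac1L+\int\frac{L^2}{L^2+v^2}\dif\mu+\int\frac{|W_0v|}{L^2+v^2}\dif\mu.
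\end{equation}
The middle term is at most $\epsilon+T^{-c}$.

For the last term fix $k>2/c$ and note that $|W_0^kv|\lesssim_kT$.
On a $W_0$-orbit segment of length $T^{-1/k}$ there is therefore a polynomial $P$ of degree less than $k$ with $v=P+O(1)$ and $W_0v=P'+O(T^{1/k})$.
Since $P$ has at most $k$ intervals of monotonicity, the integral of $|W_0v|/(L^2+v^2)$ over the segment is $O_k(1/L)$.
The flow of $W_0$ preserves $\mu$, so the last term in \eqref{eq:ibp} is $O_k(T^{1/k}/L)=o(1)$.
As $\epsilon$ was arbitrary, the proof is complete.
\end{proof}

\begin{thebibliography}{AFRU21}
\bibitem[AFRU21]{AFRU} A. Avila, G. Forni, D. Ravotti and C. Ulcigrai, \emph{Mixing for smooth time-changes of general nilflows}, Adv. Math. \textbf{385} (2021), 107759; arXiv:1905.11628.
\bibitem[AFU11]{AFU} A. Avila, G. Forni and C. Ulcigrai, \emph{Mixing for time-changes of Heisenberg nilflows}, J. Differential Geom. \textbf{89} (2011), 369--410; arXiv:1003.4636.
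\bibitem[CF15]{CF} S. Cosentino and L. Flaminio, \emph{Equidistribution for higher-rank Abelian actions on Heisenberg nilmanifolds}, J. Mod. Dyn. \textbf{9} (2015), 305--353.
\bibitem[EZK13]{EZK} T. Eisner and P. Zorin-Kranich, \emph{Uniformity in the Wiener-Wintner theorem for nilsequences}, Discrete Contin. Dyn. Syst. \textbf{33} (2013), 3497--3516.
\bibitem[FF06]{FF} L. Flaminio and G. Forni, \emph{Equidistribution of nilflows and applications to theta sums}, Ergodic Theory Dynam. Systems \textbf{26} (2006), 409--433.
\bibitem[FK20]{FK} G. Forni and A. Kanigowski, \emph{Time-changes of Heisenberg nilflows}, Ast\'erisque \textbf{416} (2020), 253--299; arXiv:1711.05543.
\bibitem[FU12]{FU} G. Forni and C. Ulcigrai, \emph{Time-changes of horocycle flows}, J. Mod. Dyn. \textbf{6} (2012), 251--273.
\bibitem[GT12]{GT} B. Green and T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. (2) \textbf{175} (2012), 465--540.
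\bibitem[Khi26]{Kh} A. Khintchine, \emph{\"Uber eine Klasse linearer diophantischer Approximationen}, Rend. Circ. Mat. Palermo \textbf{50} (1926), 170--195.
\bibitem[Mar77]{Mar} B. Marcus, \emph{Ergodic properties of horocycle flows for surfaces of negative curvature}, Ann. of Math. (2) \textbf{105} (1977), 81--105.
\bibitem[Rav19]{Rav} D. Ravotti, \emph{Mixing for suspension flows over skew-translations and time-changes of quasi-abelian filiform nilflows}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 3407--3436.
\end{thebibliography}
\end{document}
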